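# A short proof of the hyperbolicity transitions for random transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose two independent permutations at transposition distance $an$ from the identity. Berestycki showed that their Gromov product becomes linear in $n$ at $a=1/4$ under the hitting distribution of the random walk, and at $a=1-\log 2$ under the uniform distribution. He also showed that these two distributions are asymptotically singular. We give short proofs of all three results. Geodesics come from a deterministic lemma about invariant sets. In the uniform case, following a single cycle of the quotient of the two permutations produces a simple random walk on the integers, and the transition occurs where its drift changes sign. This also improves the subcritical bound from $O((\log n)^2)$ to $O(1)$ and gives the supercritical constant in closed form.

## 1. Introduction

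Let $\mathcal S_n$ be the group of permutations of $[n]=\{1,\dots,n\}$, with the word metric $d$ generated by all transpositions. Multiplying by a transposition either merges two cycles or splits one. Hence, if $I$ is the identity and $\operatorname{cyc}$ counts cycles,
$$|x|:=d(I,x)=n-\operatorname{cyc}(x),\qquad d(x,y)=|x^{-1}y|.$$
Following Berestycki [2], we study the triangle $(I,x,y)$ through its Gromov product and the distance from $I$ to the opposite side:
$$(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big),\qquad D(x,y)=\min\{|z|: z\text{ lies on a geodesic from }x\text{ to }y\}.$$
Adding the inequalities $|z|\ge |x|-d(x,z)$ and $|z|\ge|y|-d(z,y)$ gives
$$0\le (x|y)\le D(x,y).\tag{1.1}$$
Throughout, $0<a<1$ is fixed, $\partial B=\{x:|x|=\lfloor an\rfloor\}$, and $n\to\infty$. Constants may depend on $a$.

### 1.1. Hyperbolicity under the hitting distribution

Let $\sigma_t$ be the walk started at $I$ in which each transposition is performed at rate $1/n$. Let $T$ be the time at which it first hits $\partial B$, and let $\nu$ be the law of $\sigma_T$. This law does not depend on the speed of the clock. Define
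$$u(t)=1-\eta+\tfrac12t\eta^2,\qquad\text{where $\eta=\eta(t)$ is the smallest root of }\ \eta=e^{t(\eta-1)}.$$
We will see that $u$ increases from $0$ to $1$. Put $c=u^{-1}(a)$.

**Theorem 1.** *Let $x,y$ be independent with law $\nu$.*

1. *If $a<1/4$, then $E(x|y)\le E\,D(x,y)=O(1)$.*
2. *If $a>1/4$, then $(x|y)/n\to\delta:=a-u(2c)/2>0$ in probability.*

By bounded convergence and (1.1), part 2 implies that $E(x|y)\sim\delta n$, and that with probability tending to one every geodesic from $x$ to $y$ stays at distance at least $\delta n/2$ from $I$. So Theorem 1 contains Theorem 1 of [2].

### 1.2. The uniform distribution

Let $\mu$ be the uniform distribution on $\partial B$. The next statement is Theorem 5 of [2].

**Theorem 2.** $d_{\rm TV}(\mu,\nu)\to1$.

Thus Theorem 1 says nothing about uniformly chosen points. To treat those, define $b>0$ by
$$\frac{\log(1+b)}{b}=1-a .$$
The left side decreases from $1$ to $0$, so $b>1$ exactly when $a>1-\log2$.

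**Theorem 3.** *Let $x,y$ be independent with law $\mu$.*

1. *If $a<1-\log 2$, then $E(x|y)\le E\,D(x,y)=O(1)$.*
2. *If $a>1-\log2$, then, in probability,*
$$\frac{(x|y)}{n}\to\delta:=\frac{b-b^{-1}-2\log b}{2b}>0.$$

Part 2 has the same consequences as before. By Markov's inequality, part 1 gives a geodesic passing within $(\log n)^2$ of $I$ with probability tending to one. So Theorem 3 contains Theorem 8 of [2]. The bound $O(1)$ was suggested in a remark there.

### 1.3. Earlier work

The proof of Theorem 3 in [2] uses a local limit theorem, Kolchin's representation, a branching process with lifetimes, duality, and estimates on fragmentations in both phases. We replace these by one exploration and one estimate for the probability of a fixed point. The proof of Theorem 1 in [2] builds a geodesic along the path of the walk, and uses Schramm's Poisson–Dirichlet theorem [9] for the concavity of $u$. We need neither step.

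Several ideas are borrowed.

- The coupling with a random graph, the count of trees and the bound on small fragments in Lemma 2 are due to Berestycki and Durrett [4]; see also [3]. We include the proofs.
- Joining two walks into one, tilting Bernoulli variables by a parameter of order $n$, and separating $\mu$ from $\nu$ by fixed points all come from [2].
- Our exploration reveals permutations one value at a time, as in the Feller coupling [1], and is in the spirit of the peeling of random maps [5]. The walk it produces is essentially the contour of the geometric branching process found in [2].
- Locating the mode of a Bernoulli sum near its mean, as in Lemma 4, is classical [6].

*Organization of the paper.* Section 2 contains the deterministic lemma, and Section 3 proves Theorem 1. Section 4 estimates the probability of a fixed point under $\mu$. Theorems 2 and 3 are proved in Sections 5 and 6. The proof of Theorem 3 uses only Sections 2, 4 and 6.

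## 2. Invariant sets and geodesics

If $A\subset[n]$ is invariant under $x$, let $x_A$ be the permutation that agrees with $x$ on $A$ and with $I$ elsewhere. Call $A$ *straight* for $(x,y)$ if it is invariant under both permutations and
$$d(x_A,y_A)=|x_A|+|y_A|.$$
The cycle formula shows that distances add over disjoint invariant sets. In particular, a disjoint union of straight sets is straight.

**Lemma 1.** *If $A$ is straight, then $D(x,y)\le n-\#A$.*

*Proof.* Let $W=[n]\setminus A$ and $z=x_W$. Then
$$d(x,z)+d(z,y)=|x_A|+|y_A|+d(x_W,y_W)=d(x_A,y_A)+d(x_W,y_W)=d(x,y).$$
So $z$ lies on a geodesic, and $|z|\le\#W$. ∎

*Remark.* The sides of the triangle can be chosen as $I\to x_W\to x$, $\ I\to y_W\to y$ and $x\to x_W\to y_W\to y$, with the outer legs shared. The remaining pieces consist of permutations of $W$, so this triangle is $\#W$-thin.

We also record how to count cycles. Let $\rho$ be a random permutation whose law is invariant under conjugation, and let $L_i$ be the length of its cycle through $i$. Then $\operatorname{cyc}(\rho)=\sum_i1/L_i$, and the terms with $L_i>K$ contribute at most $n/K$. Therefore
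$$P(L_1=k)\to f_k\ \text{ for all }k\quad\Longrightarrow\quad \frac{E\operatorname{cyc}(\rho)}n\to\sum_{k\ge1}\frac{f_k}k .\tag{2.1}$$
If also $P(L_1=k,L_2=\ell)\to f_kf_\ell$ for all $k,\ell$, the same truncation shows that the variance of $\operatorname{cyc}(\rho)/n$ tends to $0$. Then $\operatorname{cyc}(\rho)/n$ converges in probability.

## 3. Hyperbolicity under $\nu$

Here we prove Theorem 1: under $\nu$, the distance $D(x,y)$ has bounded mean for $a<1/4$, and $(x|y)$ is linear in $n$ for $a>1/4$.

*Sketch of the proof.* Draw an edge for each transposition made by either walk. The tree components are straight, and for $a<1/4$ they miss $O(1)$ vertices on average. For $a>1/4$ we compare $x^{-1}y$ with a single walk run for time $2c$.

We start with the function $u$. For $t\le1$ we have $\eta=1$ and $u(t)=t/2$. For $t>1$ we have $t=-\log\eta/(1-\eta)$, so $\eta$ decreases strictly and smoothly from $1$ to $0$. Differentiating the equation for $\eta$ gives $(1-t\eta)\eta'=\eta(\eta-1)$, and hence
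$$u'=\eta-\eta^2/2 .\tag{3.1}$$
So $u'$ is positive, constant on $(0,1]$ and strictly decreasing afterwards. Also $0\le 1-u\le\eta$, so $u(\infty)=1$.

Put $\beta_k(t)=(tk)^{k-1}e^{-tk}/k!$. The classical generating functions of rooted and unrooted labelled trees [7, Section II.5], evaluated at $te^{-t}$, give
$$\sum_{k\ge1}\beta_k(t)=\eta,\qquad \sum_{k\ge1}\frac{\beta_k(t)}k=\eta-\tfrac12t\eta^2=1-u(t).$$

Let $G_t$ be the multigraph on $[n]$ with one edge for each transposition performed by time $t$. A repeated edge counts as a cycle of the graph. If $j$ transpositions form a forest, then multiplying them in any order merges two cycles at each step. Their product therefore has length $j$, and its cycles are the components of the forest. In particular, every tree component of $G_t$ is a cycle of $\sigma_t$.

**Lemma 2.** *Fix $t>0$.*

1. *If $t<1$, the expected number of vertices outside the tree components of $G_t$ is $O(1)$.*
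2. *The distance $|\sigma_t|$ has mean $u(t)n+o(n)$, and the number of fixed points of $\sigma_t$ has mean $e^{-t}n+o(n)$. Both have variance $O(n)$.*

*Proof.* By Cayley's formula, the component of $1$ is a tree with $k$ vertices with probability
$$\binom{n-1}{k-1}k^{k-2}\Big(\frac tn\Big)^{k-1}e^{-\frac tn\left(k(n-k)+\binom k2\right)}=\beta_k(t)\,e^{tk(k+1)/(2n)}\prod_{i<k}\Big(1-\frac in\Big).$$
This tends to $\beta_k(t)$, and it is at least $(1-k^2/n)\beta_k(t)$ for every $k$. If $t<1$, the $\beta_k(t)$ sum to $1$ and are at most $(te^{1-t})^k/t$. The expectation in part 1 is then at most $\sum_k k^2\beta_k(t)<\infty$.

For part 2, fix $k$ and count the cycles of length at most $k$ that are not tree components.

- A merge cannot increase this count. Two tree components merge into a tree component, and in any other merge producing a cycle of length at most $k$, one of the merged cycles was already counted.
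- A split increases the count by at most $2$, and only if it creates a cycle of length at most $k$. Such a split uses a pair $\{v,\sigma_s^j(v)\}$ with $1\le j\le k$, where $s$ is the current time. There are at most $nk$ such pairs, so these splits occur at rate at most $k$.

The expected count at time $t$ is thus at most $2kt$. It follows that the cycle of $\sigma_t$ through $1$ has length $k$ with probability tending to $\beta_k(t)$. The two means follow from (2.1) and from $\beta_1(t)=e^{-t}$.

For the variances we use the Poincaré inequality for Poisson processes [8, Theorem 18.7]: if adding a point changes a bounded functional by at most $h$, its variance is at most $h^2$ times the total intensity. Here the total intensity is $t(n-1)/2$. An extra step multiplies $\sigma_t$ by a conjugate of a transposition, so $h=2$ works for both quantities. ∎

**Lemma 3.** *For fixed $t>c$ we have $P(T>t)=O(1/n)$. Moreover, $d(\sigma_T,\sigma_c)/n\to0$ in probability.*

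*Proof.* The distance moves by $\pm1$, so $T>t$ implies $|\sigma_t|<an$. Since $u(t)>a$, the first claim follows from Lemma 2 and Chebyshev's inequality.

In a time interval of length $h$, the walk makes $(h/2+o(1))n$ steps in probability. Applying Lemma 2 on a fine grid of times shows that $|\sigma_t|/n\to u(t)$ uniformly on compact intervals, in probability. As $u$ is strictly increasing, $T\to c$ in probability. So the walk makes $o(n)$ steps between times $T$ and $c$. ∎

*Proof of Theorem 1.* Write $x=\sigma_T$ and $y=\sigma'_{T'}$, using two independent walks.

Suppose $a<1/4$. Then $c<1/2$, and we fix $t\in(c,1/2)$. Superposing the graphs of the two walks at time $t$ gives a copy of $G_{2t}$. Let $A$ be the union of its tree components. If $T,T'\le t$, then $A$ is invariant under $x$ and $y$, and the transpositions used by the two walks inside $A$ together form a forest. Hence $|x_A^{-1}y_A|=|x_A|+|y_A|$, so $A$ is straight. Lemmas 1–3 give
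$$E\,D(x,y)\le E(n-\#A)+2nP(T>t)=O(1).$$

Suppose $a>1/4$, so that $c>1/2$. Reversing the steps of the first walk shows that $\sigma_c^{-1}\sigma'_c$ has the law of $\sigma_{2c}$. By Lemmas 2 and 3, $d(x,y)/n\to u(2c)$ in probability. Thus $(x|y)/n$ tends to
$$u(c)-\tfrac12u(2c)=\tfrac12\int_0^c\big(u'(s)-u'(s+c)\big)\,ds ,$$
which is positive by (3.1), because $2c>1$. ∎

## 4. Fixed points under the uniform measure

Let $p(n,m)$ be the probability that a uniform permutation of $n$ objects with exactly $m$ cycles fixes a given object. Put
$$p=\frac1{1+b},\qquad q=1-p .$$

**Lemma 4.** *If $n\to\infty$ and $m/n\to1-a$, then $p(n,m)\to p$.*

*Proof.* Let $s(n,j)$ be the number of permutations of $n$ objects with $j$ cycles, so that
$$\sum_js(n,j)\theta^j=\theta(\theta+1)\cdots(\theta+n-1).$$
Fix $b'>0$ and take $\theta=n/b'$. After normalization, the weights $s(n,j)\theta^j$ form the law of a sum of independent Bernoulli variables with parameters $\theta/(\theta+i)$, $0\le i<n$. This law has mean $n\log(1+b')/b'+o(n)$ and variance at most $n$. It is unimodal by Newton's inequalities, since the polynomial has only real roots.

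Its mode is within $O(\sqrt n)$ of its mean. Indeed, the interval of radius $2\sqrt n$ around the mean has mass at least $3/4$. If the mode were far away, shifting this interval towards the mode would give a disjoint interval of at least the same mass.

If $b'<b$, the mode therefore exceeds $m$ for large $n$, which gives $s(n,m-1)\le(n/b')\,s(n,m)$. If $b'>b$, the reverse inequality holds. Hence $s(n,m-1)/s(n,m)\sim n/b$, and
$$p(n+1,m)=\frac{s(n,m-1)}{s(n,m-1)+n\,s(n,m)}\to\frac1{1+b}.\qquad∎$$

## 5. Singularity of $\mu$ and $\nu$

*Proof of Theorem 2.* We show that the proportion of fixed points has different limits under the two measures.

Let $m=n-\lfloor an\rfloor$. Under $\mu$, one given point is fixed with probability $p(n,m)\to p$, and two given points are fixed with probability $p(n,m)\,p(n-1,m-1)\to p^2$. So the proportion tends to $p$ in probability. Under $\nu$ it tends to $e^{-c}$, by Lemmas 2 and 3.

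If $p=e^{-c}$, then the definition of $b$ gives $1-a=c/(e^c-1)$. On the other hand, put $w=c\,\eta(c)\in(0,c]$, so that $\eta(c)=e^{w-c}$. The inequality $\tanh(w/2)<w/2$ is equivalent to $1-w/2<w/(e^w-1)$. Since $w/(1-e^{-w})$ is increasing,
$$1-a=1-u(c)=e^{w-c}\Big(1-\frac w2\Big)<e^{-c}\frac{w}{1-e^{-w}}\le\frac{c}{e^c-1}.$$
Hence $p\ne e^{-c}$. ∎

## 6. Hyperbolicity under $\mu$

We now prove Theorem 3: under $\mu$, the distance $D(x,y)$ has bounded mean for $b<1$, and $(x|y)$ is linear in $n$ for $b>1$.

*Sketch of the proof.* Follow the point $1$ while applying $y$ and $x^{-1}$ alternately. Each step closes a cycle of one of these permutations with probability about $p$, and reaches a new point with probability about $q$. The number of unfinished cycles is then a simple random walk started at $2$. When it hits $0$, we have traced a cycle of $x^{-1}y$, and this cycle is straight. If $p>1/2$, this happens quickly. For any $p$, the hitting time gives the law of the cycle length, and hence $d(x,y)$.

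### 6.1. Following one cycle

The permutations $y$ and $x^{-1}$ are independent and uniform among those with $m=n-\lfloor an\rfloor$ cycles. Let $\rho=x^{-1}y$, and let $L$ be the length of its cycle through $1$. Set $v_0=1$ and
$$v_j=y(v_{j-1})\ \text{ for odd }j,\qquad v_j=x^{-1}(v_{j-1})\ \text{ for even }j .$$
Step $j$ reveals the arrow $v_{j-1}\to v_j$ of the permutation in use. No arrow is revealed twice during the first $2L$ steps.

For each of the two permutations, the arrows revealed so far partition $[n]$ into cycles and directed *paths*. A point touched by none of its arrows is a path by itself. Step $j$ joins the end $v_{j-1}$ of a path to the start of a path. Call this step

- *closing* if $v_j$ is the start of the path that ends at $v_{j-1}$;
- *fresh* if $v_j\notin\{v_0,\dots,v_{j-1}\}$;
- a *collision* otherwise.

Let $H_0=2$, and let $H$ increase by $1$ at each fresh step and decrease by $1$ at each closing step. Stop at the first time $\tau$ at which a collision occurs or $H$ reaches $0$.

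**Lemma 5.** *We have $\tau\le2L$. If step $\tau$ is not a collision, then $\tau=2L$, and the cycle of $\rho$ through $1$ is straight.*

*Proof.* We claim that after $j$ steps without a collision, the paths that contain visited points form a stack $P_1,\dots,P_h$, where $h=H_j$, with these properties:

- the paths belong alternately to $x^{-1}$ and $y$, beginning with $x^{-1}$;
- $P_1$ starts at $v_0$, and each later path starts where the previous one ends;
- $P_h$ ends at $v_j$ and belongs to the permutation used next.

Initially the stack consists of the two one-point paths at $v_0$. A fresh step appends a new point to $P_h$, and puts on top the one-point path of the other permutation at that point. A closing step turns $P_h$ into a cycle and returns to its start, which is the end of $P_{h-1}$ if $h>1$. The claim follows by induction.

Step $2L$ is the first arrow of $x^{-1}$ to land on $v_0$. If we have not stopped earlier, this step is either a collision or the closing of $P_1$, which empties the stack. Thus $\tau\le2L$. Conversely, the stack can be emptied only by closing $P_1$, so in that case $\tau=2L$.

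Once the stack is empty, the set $A$ of visited points is invariant under $x$ and $y$. There have been $L-1$ fresh steps and $L+1$ closing steps. Hence $\#A=L$, so $A$ is the cycle of $\rho$ through $1$. Also $x$ and $y$ have $L+1$ cycles in $A$ between them. Therefore
$$|x_A|+|y_A|=2L-(L+1)=L-1=|\rho_A|.\qquad∎$$

The law of each step is explicit. Condition on the history before step $j\le\tau$. Suppose that $\ell<j$ arrows of the permutation in use are known, and that they have closed $i\le\ell$ cycles. This permutation then has $n-\ell$ paths. Completing it amounts to choosing a permutation of these paths with $m-i$ cycles, and all such choices are equally likely. The step is closing exactly when the current path is a fixed point. Otherwise $v_j$ is uniform among the starts of the other $n-\ell-1$ paths, at most $j$ of which have been visited. So, for $j<n$,
$$P(\text{closing}\mid\text{history})=p(n-\ell,m-i),\qquad P(\text{collision}\mid\text{history})\le\frac j{n-j}.\tag{6.1}$$

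### 6.2. The subcritical case

*Proof of Theorem 3, part 1.* Here $p>1/2$, and we fix $p'\in(1/2,p)$. There is $\varepsilon\in(0,1/2)$ such that, for large $n$,
$$p(n-\ell,m-i)\ge p'\qquad\text{whenever }0\le i\le\ell\le\varepsilon n.$$
Otherwise, a sequence of counterexamples with $\ell/n\to0$ would contradict Lemma 4.

If $\tau>j$, then fewer than $j/2+1$ of the first $j$ steps are closing. By (6.1) and Chernoff's bound, there are $C<\infty$ and $\lambda<1$ such that
$$P(\tau>j)\le P\big(\mathrm{Bin}(j,p')<j/2+1\big)\le C\lambda^j\qquad(j\le\varepsilon n).$$
Using (6.1) again,
$$P(\text{step $\tau$ is a collision})\le P(\tau>\varepsilon n)+\sum_{j\le\varepsilon n}P(\tau\ge j)\,\frac j{n-j}=O(1/n).$$
Let $A$ be the union of the straight cycles of $\rho$. Lemma 1, symmetry and Lemma 5 give
$$E\,D(x,y)\le E(n-\#A)=nP(1\notin A)=O(1).\qquad∎$$

### 6.3. The supercritical case

*Proof of Theorem 3, part 2.* Consider any fixed number of steps. By (6.1) and Lemma 4, the probability of a collision tends to $0$. For the same reason, $H$ converges in law to the walk started at $2$ and stopped at $0$ that moves down with probability $p$ and up with probability $q$.

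The number of $\pm1$ paths from $2$ that first reach $0$ at time $2k$ is the Catalan number $C_k=\frac1{k+1}\binom{2k}k$. So Lemma 5 gives
$$P(L=k)\to f_k:=C_k\,p^{k+1}q^{k-1}.$$

Now condition on an exploration that ends without a collision at time $2k$. It avoids the point $2$ with probability $1-O(1/n)$. On the remaining $n-k$ points, $x$ and $y$ are again independent and uniform with prescribed numbers of cycles, each equal to $m-O(k)$. The same argument therefore applies to the cycle through $2$, and $P(L_1=k,L_2=\ell)\to f_kf_\ell$. By Section 2, in probability,
$$\frac{\operatorname{cyc}(\rho)}n\to\frac pq\,F(pq),\qquad\text{where }F(z)=\sum_{k\ge1}\frac{C_kz^k}k .$$

For $0\le r\le1/2$, the Catalan generating function gives $\sum_{k\ge1}C_k\,(r(1-r))^k=r/(1-r)$. Hence
$$\frac d{dr}F\big(r(1-r)\big)=\frac{1-2r}{(1-r)^2},\qquad F\big(r(1-r)\big)=-2\log(1-r)-\frac r{1-r}.$$
Since $b>1$, we may take $r=p<1/2$. With $p/q=1/b$, we obtain
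$$\frac{(x|y)}n\to a-\frac12+\frac1b\log\Big(1+\frac1b\Big)-\frac1{2b^2}=\frac{b-b^{-1}-2\log b}{2b},$$
where the last step uses $a=1-\log(1+b)/b$. The numerator vanishes at $b=1$ and has derivative $(1-1/b)^2$, so it is positive for $b>1$. ∎
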